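\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Riordan's clique coupling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan proved that, for $r\ge4$ and $p$ up to a little above the $K_r$-factor threshold, the $r$-cliques of $G(n,p)$ contain, with high probability, a binomial $r$-uniform hypergraph of density $(1-o(1))p^{\binom r2}$. We give a short, self-contained proof. Instead of testing the cliques one at a time, we reweight $G(n,p)$ so that its cliques have the desired distribution, and observe that the weight is a decreasing function of the graph. The same argument applies to cliques in random $t$-uniform hypergraphs.
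\end{abstract}

\section{Introduction and results}

Write $H_r(n,\pi)$ for the random hypergraph on $[n]=\{1,\ldots,n\}$ that includes each $r$-set independently with probability $\pi$, and $G(n,p)$ for $H_2(n,p)$. We use \emph{whp} to mean `with probability tending to $1$ as $n\to\infty$'. Graphs and hypergraphs on $[n]$ are identified with their edge sets. For a graph $G$, let $\cK(G)$ be the hypergraph consisting of the $r$-sets that span cliques in $G$.

Johansson, Kahn and Vu~\cite{JKV} found the order of the thresholds for a perfect matching in $H_r(n,\pi)$ (Shamir's problem) and for a $K_r$-factor in $G(n,p)$. Kahn~\cite{Kahn} later determined the first threshold asymptotically. His result transfers to the second by the following theorem of Riordan~\cite[Theorem 1]{R}, which we state with an explicit value of $\eps$. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{th1}
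Fix $r\ge4$, put $\eps=r^{-4}$, and suppose that $p=p(n)\le n^{-2/r+\eps}$. Then there are $\pi\sim p^{\binom r2}$ and a coupling of $\bG=G(n,p)$ with $\bH=H_r(n,\pi)$ in which whp $\bH\subseteq\cK(\bG)$.
\end{theorem}

The proof in~\cite{R} builds $\bH$ by an adaptive algorithm. It queries the potential cliques in turn, tosses extra coins to correct the success probabilities, estimates these probabilities given the history, and shows that the exceptional steps are unlikely to do harm. Heckel's treatment of $r=3$~\cite{Heckel}, the hitting time theorem of Heckel, Kaufmann, M\"uller and Pasch~\cite{HKMP}, and the extension to strictly $1$-balanced graphs in~\cite{BHKMP} all build on this algorithm. We know of no earlier proof that avoids it.

Here we consider instead the likelihood ratio
\[
 \frac{\Pr(\bH=H)}{\Pr(\cK(\bG)=H)}.
\]
One application of Harris's inequality shows that, on a down-set containing $\bH$ whp, this ratio decreases as hyperedges are added to $H$. Reweighting $\bG$ by the ratio gives a random graph whose clique hypergraph is distributed as $\bH$ conditioned on that down-set. Since the weight is decreasing, the new graph can be realized as a subgraph of $\bG$, and the theorem follows. There are no clique tests, histories or exceptional steps to analyse, and the notions of nullity and avoidable configuration used in~\cite{R} are not needed.

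Several ingredients come from earlier work. The two properties in Definition~\ref{dgood}, the double count in Lemma~\ref{lgood}, and the sum $Q$ of Section~\ref{sec1}, with its terms grouped by number of components, are adapted from~\cite{R}. There too $Q$ arises from Harris's inequality and a union bound, following a proof of Janson's inequality~\cite{RW}. Lemma~\ref{ldens} is a standard special case of Holley's theorem~\cite{Holley}. Morris and Riordan~\cite{MR} estimated $\Pr(\cK(\bG)=H)$ for typical $H$, starting from the identity \eqref{fJ} below, and remarked that it seems hard to recover the coupling from their estimates. The new point here is that these probabilities need not be estimated: a one-sided comparison between $H$ and $H$ minus a hyperedge is enough. We prove everything that we use.

\subsection{Extensions}

Changing one count gives the hypergraph version~\cite[Theorem 5]{R} as well. When $G$ is $t$-uniform, $\cK(G)$ denotes the family of $r$-sets all of whose $t$-subsets are edges of $G$.

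\begin{theorem}\label{thhyp}
Fix $r>t\ge2$ with $r\ge4$, and put $s=\binom rt$ and $\eps=1/(rs^2)$. If $p=p(n)\le n^{-(r-1)/s+\eps}$, then there are $\pi\sim p^s$ and a coupling of $\bG=H_t(n,p)$ with $\bH=H_r(n,\pi)$ in which whp $\bH\subseteq\cK(\bG)$.
\end{theorem}

Section~\ref{sec_prelim} contains two preparatory lemmas. We prove Theorem~\ref{th1} in Section~\ref{sec1} and Theorem~\ref{thhyp} in Section~\ref{sec_hyp}, and close with two questions in Section~\ref{sec_q}.

\section{Preliminaries}\label{sec_prelim}

Throughout, $r\ge4$ is fixed, $n$ is large, and implicit constants depend only on $r$. A function $\psi$ on sets is \emph{decreasing} if $\psi(S)\ge\psi(T)$ whenever $S\subseteq T$. An event is decreasing if its indicator function is.

\begin{lemma}\label{ldens}
Let $X$ contain each element of a finite set independently with probability $p\in(0,1)$, and let $\psi\ge0$ be decreasing with $\E\psi(X)=1$. Then $X$ can be coupled with a random set $Y\subseteq X$ whose distribution is $\Pr(Y=S)=\psi(S)\Pr(X=S)$.
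\end{lemma}

\begin{proof}
List the elements as $e_1,e_2,\ldots$, and fix a possible value $T$ of $Y\cap\{e_1,\ldots,e_{i-1}\}$. Let $a_1$ and $a_0$ be the means of $\psi(X)$ given that $X\cap\{e_1,\ldots,e_{i-1}\}=T$ and that $e_i\in X$ or $e_i\notin X$, respectively. As $\psi$ is decreasing, $a_1\le a_0$. So the conditional probability that $e_i\in Y$ is
\[
 q_i(T)=\frac{pa_1}{pa_1+(1-p)a_0}\le p.
\]
Now take independent uniform $U_i\in[0,1]$, and successively put $e_i$ in $X$ if $U_i<p$, and in $Y$ if $U_i<q_i(Y\cap\{e_1,\ldots,e_{i-1}\})$.
\end{proof}

Taking $\psi$ proportional to the indicator of $A$ gives Harris's inequality~\cite{Harris}: decreasing events $A$ and $B$ satisfy $\Pr(A\cap B)\ge\Pr(A)\Pr(B)$.

For an $r$-uniform hypergraph $H$, let $\partial H$ be the graph formed by the pairs that lie in some hyperedge. The next definition involves a parameter $\Delta$, to be chosen as a small power of $n$.

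\begin{definition}\label{dgood}
An $r$-uniform hypergraph $H$ on $[n]$ is \emph{good} if

(i) all its vertex degrees are at most $\Delta$, and

(ii) no $r$-set $L$ spans a clique in $\partial(H\setminus\{L\})$.
\end{definition}

Note that every subhypergraph of a good hypergraph is good.

\begin{lemma}\label{lgood}
Let $\Delta=n^\gamma$, where $0<\gamma<1/(r+1)$ is constant. If $\pi\le\Delta n^{1-r}$, then whp $H_r(n,\pi)$ is good.
\end{lemma}

\begin{proof}
Each degree is binomial with mean at most $\Delta/(r-1)!\le\Delta/6$, so it exceeds $\Delta$ with probability at most $(e/6)^\Delta=o(1/n)$. Thus (i) holds whp.

If $L$ violates (ii), then its intersections with other hyperedges include a family $\cA$ of sets, of sizes between $2$ and $r-1$, covering all pairs in $L$. For any such family,
\[
 (r-1)\sum_{A\in\cA}(|A|-1)\ge\sum_{A\in\cA}|A|(|A|-1)\ge r(r-1).
\]
Equality throughout would mean that all members have size $r-1$ and no pair is covered twice. This is impossible, since $|\cA|\ge2$ and two $(r-1)$-subsets of $L$ share $r-2\ge2$ vertices. Hence $\sum_{A\in\cA}(|A|-1)\ge r+1$.

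For fixed $L$ and $\cA$, the events `some hyperedge meets $L$ exactly in $A$', for $A\in\cA$, are independent, and have probabilities at most $n^{r-|A|}\pi\le(\Delta/n)^{|A|-1}$. There are $O(n^r)$ choices of $L$ and $\cA$, so (ii) fails with probability $O(n^r(\Delta/n)^{r+1})=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec1}

We may assume that $p>0$. Put $s=\binom r2$, $\Delta=n^{s\eps}$ and $\eta=n^{-1/(2r)}$, and define $\pi$ by
\begin{equation}\label{pidef}
 \frac{\pi}{1-\pi}=(1-\eta)p^s.
\end{equation}
Then $\pi\sim p^s$ and $\pi\le p^s\le\Delta n^{1-r}$. Since $s\eps<1/(r+1)$, Lemma~\ref{lgood} applies.

Write $f(H)=\Pr(\cK(\bG)=H)$. We first compare $f(H)$ with $f(H\setminus\{K\})$ for a hyperedge $K\in H$. For an $r$-set $L$, let $m(L)$ be the number of pairs in $L$ that are not in $\partial H$, and set
\[
 Q(H,K)=\sum_{L\notin H,\ |L\cap K|\ge2}p^{m(L)}.
\]

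\begin{lemma}\label{lratio}
If $K\in H$, then $f(H)\ge p^s\bigl(1-Q(H,K)\bigr)f(H\setminus\{K\})$.
\end{lemma}

\begin{proof}
For an $r$-uniform hypergraph $J$, let $D_J$ be the event that every $r$-clique of $\bG\cup\partial J$ belongs to $J$. It is decreasing, and depends only on the edges outside $\partial J$. We have $\cK(\bG)=J$ exactly when $\partial J\subseteq\bG$ and $D_J$ holds, so
\begin{equation}\label{fJ}
 f(J)=p^{|\partial J|}\,\Pr(D_J).
\end{equation}

Let $H'=H\setminus\{K\}$, and let $D$ be the decreasing event that no $r$-set $L\notin H$ with $|L\cap K|\ge2$ is a clique of $\bG\cup\partial H$. By the union bound, $\Pr(D)\ge1-Q(H,K)$. A clique of $\bG\cup\partial H$ that meets $K$ in at most one vertex is already a clique of $\bG\cup\partial H'$. Hence $D\cap D_{H'}\subseteq D_H$, and Harris's inequality gives $\Pr(D_H)\ge\Pr(D)\Pr(D_{H'})$. Now apply \eqref{fJ} to $H$ and $H'$, using $|\partial H|\le|\partial H'|+s$.
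\end{proof}

\begin{lemma}\label{lQ}
If $H$ is good and $K\in H$, then $Q(H,K)\le\eta$.
\end{lemma}

\begin{proof}
Consider the sets $L$ in the sum on which $\partial H$ induces a graph with $k+1$ components. As $L\cap K$ lies in one component, $0\le k\le r-2$. We can list $L$ component by component, starting with two vertices of $K$, so that all but $k$ of the other $r-2$ vertices are adjacent in $\partial H$ to an earlier vertex. By (i), there are therefore $O(n^k\Delta^{r-2-k})$ such sets.

Each of them has $m(L)\ge(kr+1)/2$. For $k=0$ this holds because $m(L)\ge1$ by (ii). For $k\ge1$, at least $r-1$ pairs join each component to the rest of $L$, and none of these is in $\partial H$, so
\[
 2m(L)\ge(k+1)(r-1)\ge kr+1.
\]
Since $np^{r/2}\le\Delta$, we obtain
\[
 Q(H,K)=O\Bigl(\sum_{k=0}^{r-2}\Delta^{r-2-k}(np^{r/2})^kp^{1/2}\Bigr)=O(\Delta^{r-2}p^{1/2}).
\]
This is $o(\eta)$, because $(r-2)s\eps+\eps/2-1/r<-1/(2r)$.
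\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $g$ be the distribution of $H_r(n,\pi)$ conditioned on being good. If $H$ is good and $K\in H$, then $H'=H\setminus\{K\}$ is good, and \eqref{pidef} and the last two lemmas give
\begin{equation}\label{key}
 g(H)=(1-\eta)p^sg(H')\qquad\text{and}\qquad f(H)\ge(1-\eta)p^sf(H').
\end{equation}
As $f(\emptyset)>0$, it follows by induction that $f(H)>0$ for all good $H$. Set $\varphi(H)=g(H)/f(H)$ for good $H$, and $\varphi(H)=0$ otherwise. By \eqref{key}, $\varphi$ is decreasing.

Consequently $\psi(G)=\varphi(\cK(G))$ is a decreasing function of the graph $G$, and $\E\psi(\bG)=\sum_H\varphi(H)f(H)=1$. Lemma~\ref{ldens} provides a random subgraph $\bG^-\subseteq\bG$ with $\Pr(\bG^-=G)=\psi(G)\Pr(\bG=G)$. Summing over the graphs $G$ with $\cK(G)=H$, we find that
\[
 \Pr(\cK(\bG^-)=H)=\varphi(H)f(H)=g(H)\qquad\text{for every }H.
\]

Finally, take an independent copy $\bH_0$ of $H_r(n,\pi)$. Let $\bH=\cK(\bG^-)$ if $\bH_0$ is good, and $\bH=\bH_0$ otherwise. Then $\bH$ is distributed as $H_r(n,\pi)$. By Lemma~\ref{lgood}, whp $\bH=\cK(\bG^-)\subseteq\cK(\bG)$.
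\end{proof}

\section{Extension to hypergraphs}\label{sec_hyp}

\begin{proof}[Proof of Theorem~\ref{thhyp}]
Again assume that $p>0$. With $s$ and $\eps$ as in the statement, put $d=s/(r-1)$, $\Delta=n^{s\eps}$ and $\eta=1/\Delta=n^{-1/(rs)}$, and define $\pi$ by \eqref{pidef}. Keep Definition~\ref{dgood} unchanged, so that Lemma~\ref{lgood} still applies.

Let $\partial_tH$ consist of the $t$-sets that lie in some hyperedge of $H$. Now let $m(L)$ count the $t$-subsets of $L$ outside $\partial_tH$, and define $Q(H,K)$ by summing $p^{m(L)}$ over the $r$-sets $L\notin H$ with $|L\cap K|\ge t$. The proof of Lemma~\ref{lratio} applies with $\partial_t$ in place of $\partial$, distinguishing $|L\cap K|\ge t$ from $|L\cap K|<t$. The final deduction is also the same, so we need only check Lemma~\ref{lQ}.

As before, there are $O(n^k\Delta^{r-2-k})$ sets $L$ in the sum on which the \emph{graph} $\partial H$ has $k+1$ components. We claim that these satisfy
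\[
 m(L)\ge kd+\frac1{r-1}.
\]
For $k=0$, (ii) gives a pair in $L$ outside $\partial H$, so $m(L)\ge1$. For $k\ge1$, let the components have orders $a_0,\ldots,a_k$, at least one of which is between $t$ and $r-1$. Since $\binom at/(a-1)$ is strictly increasing for integers $a\ge t$, we have $\binom at\le d(a-1)$ for $1\le a\le r$, with strict inequality for $t\le a\le r-1$. A $t$-set meeting two components is not in $\partial_tH$, so
\[
 m(L)\ge s-\sum_i\binom{a_i}{t}>s-d(r-k-1)=kd.
\]
The claim follows because $(r-1)(m(L)-kd)$ is an integer.

Using $np^d\le\Delta$, we conclude that $Q(H,K)=O(\Delta^{r-2}p^{1/(r-1)})$. This is $o(\eta)$, as $(r-2)s\eps+\eps/(r-1)-1/s<(r-1)s\eps-1/s=-1/(rs)$.
\end{proof}

\section{Open questions}\label{sec_q}

The hypothesis $r\ge4$ matters in Lemma~\ref{lgood}. When $r=3$, three triples can cover the pairs of a fourth, and such configurations do occur at the triangle-factor threshold. Thus $H_3(n,\pi)$ is typically not the triangle hypergraph of any graph, and our argument does not give Heckel's theorem~\cite{Heckel}. Could that theorem be proved by a decreasing reweighting in which $\bG^-$ is allowed a few triangles outside $\bH$?

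Riordan~\cite{R} asked how large $p$ can be in Theorem~\ref{th1}. We have not optimized $\eps$, but for every $r$ the same obstruction appears once $H_r(n,\pi)$ is dense enough for its hyperedges to create further cliques. It would be interesting to know whether a reweighting argument can reach beyond that density.

\end{document}
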